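\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\CapProc}{\textsc{Cap}}
\newcommand{\ScaleProc}{\textsc{Scale}}
\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\procbox}[1]{\begin{center}\fbox{\parbox{0.92\textwidth}{#1}}\end{center}}

\title{Implicit Payment Computation without Self-Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One call to a monotone allocation rule is enough to build a truthful mechanism.
Babaioff, Kleinberg and Slivkins proved this for every single-parameter domain:
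their mechanism is truthful in expectation, never harms a truthful agent, and
changes the outcome with arbitrarily small probability. Their proof combines
Myerson's characterization with a recursively constructed fixed point, called a
self-resampling procedure.

We give a short proof that uses neither. For arbitrary types, we cap each bid at
a random level and charge a capped agent the virtual value of her cap.
Truthfulness then takes one integration by parts. For positive types, where the
theorem also bounds the transfers, we verify the known mechanism directly with
the inequality of arithmetic and geometric means.
\end{abstract}

\section{Introduction}

A truthful mechanism has to choose an outcome and decide what each agent pays for
it. The classical payment formulas refer to the outcomes that other bids would
have produced. These may be expensive to compute, and if the allocation rule
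interacts with the world, as in a pay-per-click auction, they may be impossible
to observe. \citet{BKS}, henceforth BKS, showed that randomization removes this
obstacle. This paper gives an elementary proof of their theorem.

\subsection{Single-parameter mechanisms}

In a single-parameter domain each agent privately knows her value per unit of
allocation, which may be positive or negative. An allocation rule is monotone if
bidding more never gets an agent less. BKS give a \emph{generic transformation}
that turns any monotone rule into a truthful mechanism. It lowers each bid with a
small probability, calls the rule once, and gives a rebate to each agent whose
bid was lowered.

Their proof makes the rebate an unbiased estimate of the integral in Myerson's
payment formula. Lowering the bids changes that integral, so the sampling must
have a fixed-point property. BKS axiomatize this property, realize it by a
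recursion on the positive reals, and move it to other intervals by a change of
variables. A coupling argument in their appendix then replaces the recursion by a
closed formula.

\xhdr{Our contributions.}
We prove that the generic transformation exists, with the same guarantees and
constants, without any of these steps. We write down the utility of a false bid
and compare it with the utility of the true one. The proof consists of two
calculations of a few lines each.
\begin{itemize}
\item For an arbitrary interval of types we use a different mechanism, which
truncates each bid at a random cap. The cap does not depend on the bid, and no
fixed point arises. The loss from lying turns out to be the integral of a
nonnegative function (Proposition~\ref{prop:cap}).
\item For positive types we keep the mechanism of BKS, in closed form, and show
that its truthfulness follows from the weighted AM--GM inequality
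(Proposition~\ref{prop:scale}).
\end{itemize}
No result from mechanism design is used.

\subsection{Other contributions}

The formal version of the BKS theorem says that \emph{every} self-resampling
procedure gives a truthful mechanism. The existence proof no longer needs this,
but we derive it too, so that both versions are covered. That derivation
condenses the calculation of BKS, and we claim no new idea for it. We also
identify their recursive mechanism with the closed form by solving a first-order
differential equation, in place of the coupling argument.

\subsection{Map of the paper}

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelims}
sets up the model. Section~\ref{sec:generic} contains the whole existence proof.
Section~\ref{sec:srsp} treats self-resampling procedures, and
Section~\ref{sec:open} poses two questions. The Appendix shows that a hypothesis
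left implicit by BKS cannot be dropped.

\section{Related work and follow-up work}
\label{sec:related}

\citet{Myerson} and \citet{AT} characterized truthful single-parameter
mechanisms. Virtual values are due to Myerson, as is the identity between
expected payment and expected virtual surplus. Our price for a capped bid is
suggested by that identity, and our integration by parts is a variant of its
proof. \citet{APTT} estimated the payment integral from a random bid, at the cost
of one extra call per agent.

The theorem proved here belongs to BKS (Theorems~4.1 and~4.5 in the November 2015
version of their paper). So does the plan of perturbing the bids independently,
calling the rule once, and charging per unit received. The procedure that we call
\ScaleProc{} is their Mechanism~3; this closed form was first published by
\citet{SHPK}. Only our analysis of it is new.

\xhdr{Other single-call transformations.}
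\citet{WS} develop a general measure-theoretic theory of single-call reductions.
They characterize the truthful ones, building on the Archer--Tardos theorem, and
show that the BKS tradeoff between payments and performance is optimal in the
worst case. It is thus implicit in their work that self-resampling is only one
route to truthfulness. Our proof needs none of this theory.

The closest simple constructions \emph{replace} a bid, with small probability, by
an independent draw. \citet{Hartline} does so in the Bayesian setting, and
\citet[Section~8]{HJNZ} do so with a uniform draw from a bounded range. We take
from them the idea of a sample that ignores the bid. Replacement alone does not
give the full theorem. It offers every type a fixed chance of being treated as a
high bidder, which rules out finite individually rational payments when types are
unbounded below. Its rebates also do not shrink with the bid, as the bound for
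positive types requires. To our knowledge, neither the capping procedure nor the
AM--GM argument has appeared before.

\section{Preliminaries}
\label{sec:prelims}

\xhdr{Single-parameter domains.}
We use the model of BKS. There are $n$ agents, and the type of agent $i$ lies in
a nonempty open interval $T_i\subseteq\mathbb{R}$, possibly unbounded. An outcome
$o$ gives her an allocation $a_i(o)\ge 0$. With type $v$, her utility is
$v\,a_i(o)$ minus her payment.

An allocation rule $\mA$ maps bid vectors to outcomes. It may depend on a random
seed of its own and on a random seed of nature. We write $\mA_i(b)\in[0,\infty)$
for the allocation of agent $i$ under the bid vector $b$, averaged over both
seeds. The rule is \emph{monotone} if $\mA_i(b_{-i},\cdot)$ is nondecreasing for
all $i$ and $b_{-i}$. All functions are assumed measurable. Drawing a uniform
random number and evaluating an elementary function take unit time.

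\xhdr{Properties of mechanisms.}
A mechanism is \emph{truthful} if bidding her type maximizes each agent's
expected utility, whatever the others bid. It is \emph{universally ex-post
individually rational} if a truthful agent has nonnegative utility for all values
of all seeds. It has \emph{no positive transfers} if every expected payment is
nonnegative. Monotonicity, truthfulness and no positive transfers are said to
hold \emph{ex-post} if they hold for each fixed seed of nature.

\xhdr{Two facts from calculus.}
Throughout, $\mu\in(0,1)$ and $\lambda=1-\mu$. The weighted AM--GM inequality
states that
\begin{equation}\label{eq:amgm}
\mu v+\lambda b\ \ge\ v^{\mu}b^{\lambda}\qquad\text{for all } v,b>0.
\end{equation}
If $k$ is continuously differentiable and $g$ is nondecreasing on an interval
containing $b$ and $v$, then integration by parts gives
\begin{equation}\label{eq:parts}
\int_b^v k'(t)\,g(t)\,dt\ =\ k(v)g(v)-k(b)g(b)-\int_b^v k(t)\,dg(t).
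\end{equation}
The last integral is a Riemann--Stieltjes integral, $\int_b^v$ means $-\int_v^b$
when $v<b$, and $g$ need not be continuous \citep[Chapter~7]{Apostol}.

\section{The generic transformation for single-parameter domains}
\label{sec:generic}

We first state the goal without reference to a construction.

\begin{theorem}[BKS, existence version]\label{thm:informal}
For every single-parameter domain with $n$ agents, every monotone rule $\mA$ and
every $\mu\in(0,1)$,\footnote{This is the range in the formal theorem of BKS.
Their informal statement writes $\mu\in[0,1]$. At $\mu=0$ the transfer bound is
undefined. The case $\mu=1$ is trivial: for positive types call $\mA$ on a fixed
vector and charge nothing, and for other types use a smaller $\mu$.}
there is a truthful, universally ex-post individually rational mechanism such
that:
\begin{itemize}
\item It calls $\mA$ once. Its other steps take $O(n)$ time and are independent
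of $\mA$.
\item It selects the same outcome as $\mA$ with probability at least $1-n\mu$,
for every bid vector and every seed of nature.
\item If all types are positive, it has no positive transfers, and in no
realization does agent $i$ receive more than $(\frac1\mu-1)\,b_i$ per unit
allocated to her.
\end{itemize}
If $\mA$ is ex-post monotone, then truthfulness and no positive transfers hold
ex-post.
\end{theorem}

The mechanism turns each bid into a modified bid and a price per unit, before it
calls $\mA$. Usually both equal the original bid. Occasionally the bid is lowered
and the price is lowered much further. Each agent's incentives then depend only
on one nondecreasing function of one variable. Accordingly, the proof has three
parts:
\begin{enumerate}
\item a one-agent procedure for arbitrary types;
\item a one-agent procedure for positive types, with bounded transfers;
\item the transformation, which runs such a procedure for each agent.
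\end{enumerate}

\subsection{Pricing procedures}

Until Section~\ref{sec:transform} there is one agent, with types in
$T=(\ell,r)$, where $-\infty\le\ell<r\le\infty$.

\begin{definition}\label{def:pricing}
A \emph{pricing procedure} maps a bid $b\in T$ to a random pair
$(x,p)\in T\times\mathbb{R}$ such that $x\le b$ and $p\le b$ always, and $x=b$
with probability at least $1-\mu$. For a nondecreasing $g:T\to[0,\infty)$ and a
type $v\in T$, put
\[
u(v,b)=\E\big[(v-p)\,g(x)\big].
\]
The procedure is \emph{truthful} if $u(v,b)\le u(v,v)$ for all such $g$ and all
$v,b\in T$.
\end{definition}

The expectation exists in $(-\infty,\infty]$, because
$(v-p)\,g(x)\ge-|v-b|\,g(b)$.

\subsection{Arbitrary types: a random cap}

Fix a distribution function $F$ on $T$ with a continuous positive density, and
let $S=1-\mu F$. The logistic distribution conditioned on $T$ is a choice that
works for every interval and makes the following procedure run in constant time.

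\procbox{\textbf{Procedure} \CapProc$(b)$.
\begin{enumerate}
\item With probability $\mu$ draw the cap $z$ from $F$. Otherwise let $z=\infty$.
\item If $z\ge b$, output $x=p=b$. If $z<b$, output $x=z$ and
$p=z+S(z)/S'(z)$.
\end{enumerate}}

Since $S(t)=\Pr[z\ge t]$, the price of a capped bid is the virtual value of the
cap. For instance, if $F$ is uniform on $T=(0,1)$, this price is $2z-1/\mu$.

\begin{proposition}\label{prop:cap}
On every interval $T$, \CapProc{} is a truthful pricing procedure.
\end{proposition}

\begin{proof}
It is a pricing procedure because $S>0>S'$. Fix $g$ and $v$, and let
$k(t)=(t-v)S(t)$. The cap has density $-S'$ on $T$, and
\[
\Big(v-t-\frac{S(t)}{S'(t)}\Big)\big(-S'(t)\big)=(t-v)S'(t)+S(t)=k'(t).
\]
Splitting according to whether $z\ge b$, we get
\begin{equation}\label{eq:cap-utility}
u(v,b)=-k(b)g(b)+\int_\ell^b k'(t)\,g(t)\,dt .
\end{equation}
Since $k(v)=0$, Equations~\eqref{eq:cap-utility} and~\eqref{eq:parts} give
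\begin{equation}\label{eq:cap-loss}
u(v,v)=u(v,b)+\int_b^v (v-t)\,S(t)\,dg(t).
\end{equation}
The last integral is nonnegative if $b\le v$. If $b>v$, it equals
$\int_v^b(t-v)S(t)\,dg(t)$, which is also nonnegative.
\end{proof}

To see what the procedure does, let $g$ be the indicator of $t\ge\theta$. By
\eqref{eq:cap-utility}, every bid $b\ge\theta$ has utility $(v-\theta)S(\theta)$,
and every lower bid has utility $0$. In expectation, the agent faces the posted
price $\theta$, offered with probability $S(\theta)$.

\subsection{Positive types: a random scale}

Suppose $\ell\ge0$. We describe the procedure for $\ell=0$. For $\ell>0$, run it
on $b-\ell$ and add $\ell$ to both outputs.

\procbox{\textbf{Procedure} \ScaleProc$(b)$.
\begin{enumerate}
\item With probability $\lambda=1-\mu$, output $x=p=b$.
\item Otherwise draw $\gamma$ uniformly from $(0,1)$, and output
$x=b\,\gamma^{1/\lambda}$ and $p=-\lambda b/\mu$.
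\end{enumerate}}

\begin{proposition}\label{prop:scale}
\ScaleProc{} is a truthful pricing procedure. Moreover,
$p\ge-(\frac1\mu-1)\,b$ always, and $\E[p\,g(x)]\ge0$ for every nondecreasing
$g\ge0$.
\end{proposition}

\begin{proof}
Let $\ell=0$. The conditions on $(x,p)$ are immediate. The expected payment is
$\E[p\,g(x)]=\lambda b\,\big(g(b)-\E[g(x)\mid x<b]\big)\ge0$.

In Step~2 we have $\Pr[x\le t]=(t/b)^\lambda$ for $0<t<b$. Hence
\begin{equation}\label{eq:scale-utility}
u(v,b)=\lambda(v-b)\,g(b)+\frac{\mu v+\lambda b}{b^{\lambda}}\,H(b),
\qquad\text{where } H(s)=\int_0^s g(t)\,\lambda t^{\lambda-1}\,dt .
\end{equation}
This formula holds for any nondecreasing $g$ that is bounded below. Fix $v$ and
$b$. Since $\E[p]=0$ for every bid, subtracting a constant $c$ from $g$ lowers
both $u(v,b)$ and $u(v,v)$ by $cv$. So we may assume that $g(b)=0$. Then $g\le0$
to the left of $b$ and $g\ge0$ to the right, whence $H(b)\le0$ and
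$H(b)\le H(v)$. By \eqref{eq:amgm} and \eqref{eq:scale-utility},
\[
u(v,b)=\frac{\mu v+\lambda b}{b^{\lambda}}\,H(b)
\ \le\ v^{\mu}H(b)\ \le\ v^{\mu}H(v)=u(v,v).
\]

For $\ell>0$, translating $v$, $b$, $x$ and $p$ by $\ell$ preserves $v-p$, and
hence truthfulness. It increases both $p$ and $b$, so the two other claims
persist.
\end{proof}

\subsection{The generic transformation}
\label{sec:transform}

We return to $n$ agents, each equipped with a pricing procedure on her interval
$T_i$.

\procbox{\textbf{Mechanism} $\mM$.
\begin{enumerate}
\item Apply each agent's procedure to her bid $b_i$, obtaining $(x_i,p_i)$. The
seeds used here are independent of each other and of the seeds of $\mA$ and of
nature.
\item Call $\mA$ on $x=(x_1,\dots,x_n)$ and implement its outcome $o$.
\item Charge each agent $i$ the amount $p_i\,a_i(o)$.
\end{enumerate}}

\begin{theorem}\label{thm:main}
Suppose that $\mA$ is monotone and that each agent's pricing procedure is
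truthful.
\begin{itemize}
\item[(a)] $\mM$ is truthful and universally ex-post individually rational.
\item[(b)] For every bid vector and every seed of nature, $\mM$ and $\mA$ select
the same outcome with probability at least $1-n\mu$.
\item[(c)] If all types are positive and every agent uses \ScaleProc, then $\mM$
has no positive transfers, and agent $i$ never receives more than
$(\frac1\mu-1)\,b_i\,a_i(o)$.
\end{itemize}
If $\mA$ is ex-post monotone, then truthfulness and no positive transfers hold
ex-post.
\end{theorem}

Two comments precede the proof.
\begin{itemize}
\item Theorem~\ref{thm:informal} follows by using \ScaleProc{} if all types are
positive and \CapProc{} otherwise. Both run in constant time and make no
reference to $\mA$.
\item BKS state the no-positive-transfers guarantee ex-post without explicitly
assuming ex-post monotonicity. The Appendix shows that without this assumption no
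generic transformation provides the guarantee.
\end{itemize}

\begin{proof}
Fix an agent $i$, and fix the bids and the Step~1 seeds of the other agents. This
determines $x_{-i}$. The function $g(t)=\mA_i(x_{-i},t)$ is nonnegative and
nondecreasing. By independence of the seeds, the expected utility of agent $i$
with type $v$ and bid $b_i$ is $u(v,b_i)$, and her expected payment is
$\E[p_i\,g(x_i)]$. So bidding $v$ is optimal, and (c) follows from
Proposition~\ref{prop:scale}. Since these conclusions hold for all seeds of the
other agents, they also hold on average.

A truthful agent's realized utility is $(b_i-p_i)\,a_i(o)\ge0$, which
completes~(a). By the union bound, $x=b$ with probability at least $1-n\mu$,
which gives~(b). For the ex-post claims, fix nature's seed as well when
defining~$g$.
\end{proof}

\begin{remark}
If types are unbounded below, expected utilities can equal $+\infty$, here as in
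BKS. This cannot be avoided: for a constant positive allocation, no finite
expected payment is both truthful and individually rational. For \CapProc,
applying \eqref{eq:parts} on $[c,v]$ and using $S\le1$ gives
$\int_c^v k'g\le\int_c^v g$. Hence $u(v,v)\le\int_\ell^v g$, which is finite
under the usual integrability condition on $\mA$. Truthfulness has content even
without that condition. With a common cap $z$, the bids $b$ and $v$ give the same
pair $(x,p)$ whenever $z<\min(b,v)$. The difference between the two values of
$(v-p)\,g(x)$ is therefore bounded, and its mean is the finite integral
in~\eqref{eq:cap-loss}.
\end{remark}

\section{Self-resampling procedures}
\label{sec:srsp}

We now show that Theorem~\ref{thm:main} also contains the formal version of the
BKS theorem. A \emph{self-resampling procedure} on $T=(\ell,r)$ maps a bid $b$
and a seed to a pair $x(b),y(b)\in T$ such that:
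\begin{enumerate}
\item for each seed, $x(b)$ and $y(b)$ are nondecreasing in $b$;
\item $x(b)=y(b)=b$ with probability $1-\mu$, and $x(b)\le y(b)<b$ otherwise;
\item given $y(b)=t<b$, the variable $x(b)$ is distributed as $x(t)$;
\item given $y(b)<b$, the variable $y(b)$ has a density $f_b$ that is positive
almost everywhere on $(\ell,b)$.\footnote{BKS ask for a differentiable, strictly
increasing distribution function and then divide by its derivative $f_b$.
Positivity almost everywhere is what makes their estimator unbiased.}
\end{enumerate}
The mechanism of BKS is $\mM$ with the modified bid $x=x(b)$ and the price
\begin{equation}\label{eq:bks-price}
p=b\quad\text{if } y(b)=b,
\qquad\qquad
p=b-\frac{1}{\mu\,f_b(y(b))}\quad\text{if } y(b)<b .
\end{equation}
Their \emph{canonical} procedure is defined on $(0,\infty)$. With probability
$1-\mu$ it returns $x=y=b$. Otherwise it draws $y$ uniformly from $(0,b)$ and
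takes $x$ to be the first output of a fresh run on the bid $y$.

Their Theorem~4.5 asserts (a) and (b) for all self-resampling procedures, and (c)
for the canonical one. It follows from Theorem~\ref{thm:main} and the next two
propositions. The first is the calculation of BKS, reduced to one agent and
finished without Myerson's theorem.

\begin{proposition}
With the price \eqref{eq:bks-price}, every self-resampling procedure is a
truthful pricing procedure.
\end{proposition}

\begin{proof}
It is a pricing procedure by Property~2. The function $q(b)=\E[g(x(b))]\le g(b)$
is nondecreasing by Property~1. On $(\ell,b)$ the variable $y(b)$ has density
$\mu f_b$, which cancels the denominator in \eqref{eq:bks-price}. Property~3
therefore gives $u(v,b)=(v-b)\,q(b)+\int_\ell^b q(t)\,dt$. Hence
\[
u(v,v)=u(v,b)+\int_b^v\big(q(t)-q(b)\big)\,dt\ \ge\ u(v,b).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:canonical}
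For the canonical procedure, $(x,p)$ has the same distribution as in \ScaleProc.
\end{proposition}

\begin{proof}
Here $f_b=1/b$. So in both procedures $p=b$ if $x=b$, and $p=-\lambda b/\mu$ if
$x<b$. It remains to find the law of $x$. Fix $t>0$ and let
$\rho(b)=\Pr[x(b)<t]$. Since $\rho=1$ on $(0,t)$, conditioning on $y$ gives
\[
b\,\rho(b)=\mu\Big(t+\int_t^b\rho(s)\,ds\Big)\qquad\text{for } b\ge t .
\]
Thus $\rho$ is continuous on $[t,\infty)$, hence differentiable there, with
$\rho(t)=\mu$ and $b\rho'(b)=-\lambda\rho(b)$. It follows that
$\rho(b)=\mu\,(t/b)^\lambda$, as in \ScaleProc.
\end{proof}

\section{Open questions}
\label{sec:open}

\xhdr{The choice of cap.}
By Proposition~\ref{prop:canonical}, the welfare bounds and applications that BKS
derive from the canonical procedure apply to \ScaleProc{} unchanged. For negative
types they prove a separate multiplicative welfare bound, using a scale-invariant
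procedure. \CapProc{} is not scale-invariant, and we do not claim that bound for
it. On a given interval, which $F$ gives the best tradeoff between welfare and
the variance of payments?

\xhdr{Multi-parameter domains.}
\citet{BKS13} extend \ScaleProc{} to cycle-monotone rules when types are
nonnegative and can be rescaled. In one dimension, \CapProc{} needs neither
assumption. Does it have a multi-parameter analogue?

\appendix
\section*{Appendix: ex-post transfers require ex-post monotonicity}

Let $\mu<1/2$. Consider any generic transformation that is truthful, is
universally ex-post individually rational, and satisfies the first two items of
Theorem~\ref{thm:informal}. We show that it fails to have ex-post no positive
transfers for some rule that is monotone only on average over nature's seed.

Take one agent with $T=(0,\infty)$, and two outcomes, which allocate $0$ and $1$.
For a deterministic rule $h:T\to\{0,1\}$, let $P_h(b)$ be the expected payment at
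bid $b$. The payment depends only on the bid, the seed of the transformation and
the outcome. For each seed, the rules $h$ and $1-h$ produce opposite outcomes, so
\[
P_h+P_{1-h}=P_0+P_1,
\]
where $0$ and $1$ denote the constant rules. Individual rationality gives
$P_0\le0$ and $P_1(b)\le b$. Truthfulness makes $P_1$ constant, so $P_1\le0$ as
well.

Let $h$ be the indicator of $t\ge1$, and let nature choose between $h$ and $1-h$
with a fair coin. The resulting rule has expected allocation $1/2$ at every bid,
so it is monotone. Ex-post no positive transfers would give $P_h\ge0$ and
$P_{1-h}\ge0$, and hence $P_h\equiv0$. Now apply the transformation to the
monotone rule $h$ itself. An agent of type $1/2$ wins with probability at most
$\mu$ if she is truthful, and with probability at least $1-\mu$ if she bids $2$.
Her expected payment is zero either way, which contradicts truthfulness.

\end{document}
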